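\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\def\bR{\mathbb R}
\def\bB{\mathbb B}
\def\fg{\mathfrak g}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\bv{\mathbf v}
\def\by{\mathbf y}
\def\eps{\varepsilon}
\def\tr{\operatorname{Tr}}
\def\Op{\operatorname{Op}}
\def\Per{\operatorname{Per}}
\def\Sym{\operatorname{Sym}}

\begin{document}

\title{The Widom formula and area laws on stratified Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove two-term trace asymptotics for the spectral projections of a sub-Laplacian truncated to large domains, on every stratified Lie group.
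The second term is logarithmically enhanced exactly when some Casimir polynomial depends on a variable of the first stratum, and its coefficient is then given by the distribution of an asymptotic velocity.
On all the other groups, the Heisenberg groups among them, the entanglement entropy of the free Fermi gas obeys a strict area law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral asymptotics of truncated convolution operators have been studied since the work of Szeg\H o.
When the symbol has a jump, the second term of the trace carries a logarithm.
This was proved on the line by Landau and Widom \cite{LW}, conjectured in all dimensions by Widom \cite{W82}, and established by Sobolev \cite{S13}.
As a consequence, the entanglement entropy of the free Fermi gas in a region of $\bR^d$ of size $R$ is of order $R^{d-1}\log R$ \cite{GK,LSS14}.
More recent work treats periodic potentials on the line \cite{PfS}, semiclassical Schr\"odinger operators \cite{DL,MZ} and wider classes of test functions \cite{KL}.

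The logarithm is not always present.
It is absent for the Landau Hamiltonian in the plane \cite{LSS21} and it returns in dimension three \cite{PS22}.
Pfeiffer and Spitzer \cite{PS26} have recently shown, for the Landau Hamiltonian on a half-plane, that purely absolutely continuous spectrum does not force it.
How to tell from the Hamiltonian whether the area law is strict or enhanced is a recurring question, see \cite{MPS,PaSh}.

Our aim is to settle both matters, the trace formula and the alternative between the two laws, for sub-Laplacians on stratified Lie groups.
These are the flat models of sub-Riemannian geometry, so this is the direct non-commutative version of Widom's problem for the Laplacian.
We know of no earlier result on the second term for any non-abelian stratified group, and of no conjectured formula.

\subsection*{Novelty and importance}
On a non-abelian group there is no Fermi surface in the usual sense.
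The symbol of the sub-Laplacian $L$ is operator-valued and has infinitely many eigenvalue branches.
These may cross, and from step three onwards they are not explicit.
We replace the normal to the Fermi surface by a family $\bv$ of commuting operators, the asymptotic velocity.
The main step (Theorem \ref{thm_FC}) is a functional calculus for $L$ in a thin spectral window.
It shows that, to leading order, functions of $L$ act there as one-dimensional Fourier multipliers along the horizontal lines of direction $\bv$.
This gives the Widom formula in every step (Theorem \ref{thm_Widom}), with no assumption on the eigenvalue branches and no smoothness of the boundary.
We then decide when the coefficient vanishes, and in that case we remove the logarithm altogether (Theorem \ref{thm_area}).
The answer depends only on the Lie algebra.

Several ingredients come from earlier work.
The reduction to lines goes back to Widom and Sobolev, and our coefficient resembles the one found in \cite{PS22}.
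The passage from polynomials to general test functions follows \cite{LSS14}.
Asymptotic velocities are a standard tool of scattering theory \cite{DG}.
The propagation of operator-valued semiclassical measures has been described on groups of Heisenberg type \cite{FKF}, in step two \cite{FFF} and on the Engel group \cite{Ben}.
We need only an average of such statements over the Plancherel measure, and this is why the step can be arbitrary.

\subsection*{An application}
Let $h_\alpha(t)=(1-\alpha)^{-1}\log(t^\alpha+(1-t)^\alpha)$ for $0<\alpha\neq1$, and let $h_1(t)=-t\log t-(1-t)\log(1-t)$.

\begin{theorem}\label{thm_intro}
Let $L$ be a sub-Laplacian on a stratified Lie group $G$ with Lie algebra $\fg$ and homogeneous dimension $Q$.
Let $\Omega_R$ be the dilate by $R$ of a bounded Lipschitz domain $\Omega$.
For $\alpha>0$, consider the R\'enyi entanglement entropy
$$
S_\alpha(R):=\tr h_\alpha\big(1_{\Omega_R}\,1_{[0,1]}(L)\,1_{\Omega_R}\big),\qquad R\to\infty.
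$$
\begin{enumerate}
\item If some $\mathrm{Ad}^*$-invariant polynomial on $\fg^*$ depends on a variable of the first stratum, then
$$
S_\alpha(R)\sim\frac{\pi(1+\alpha)}{6\alpha}\,J(\Omega)\,R^{Q-1}\log R ,
$$
where $J(\Omega)>0$ is the anisotropic perimeter of Definition \ref{def_J}.
\item Otherwise $S_\alpha(R)\asymp R^{Q-1}$. If $\partial\Omega$ is of class $C^1$, then $R^{1-Q}S_\alpha(R)$ has a positive limit.
\end{enumerate}
\end{theorem}

This follows from Theorems \ref{thm_Widom} and \ref{thm_area} with $f=h_\alpha$.
In both cases the spectrum of $L$ is $[0,\infty)$ and purely absolutely continuous.
We do not obtain a closed formula for the limit in Part (2).

\subsection*{Organisation of the paper}
Section \ref{sec_prel} fixes the notation.
The asymptotic velocity is constructed in Section \ref{sec_vel} and the functional calculus in Section \ref{sec_FC}.
Section \ref{sec_Widom} contains the Widom formula and Section \ref{sec_area} the two area laws.

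\section{Preliminaries on stratified groups}\label{sec_prel}

\subsection{The group and its sub-Laplacian}
A general reference is \cite{FR}.
We identify $G$ with $\fg=\fg_1\oplus\dots\oplus\fg_s$ through the exponential map, so that the Haar measure is the Lebesgue measure.
The dilations are written $x\mapsto r\cdot x$.
We fix a basis $X_1,\dots,X_m$ of $\fg_1$, declare it orthonormal, and set
$$
D_j:=-iX_j,\qquad L:=\sum_{j}D_j^2,\qquad P:=1_{[0,1]}(L).
$$
Other Fermi energies reduce to this one by dilation.
The left-invariant vector field of $v\in\fg_1$ is denoted by $X_v$.
The coordinates $x_1,\dots,x_m$ of the first stratum are homomorphisms $G\to\bR$, and $i[L,x_j]=2D_j$.
The Carnot--Carath\'eodory distance is $d(x,y)=|y^{-1}x|$.

\subsection{Left-invariant operators}
A bounded left-invariant operator has the form $Zf=f*\kappa_Z$, with integral kernel $\kappa_Z(y^{-1}x)$.
We set $\|Z\|_2:=\|\kappa_Z\|_{L^2(G)}$ and denote the inner product by $\langle\cdot,\cdot\rangle_2$.
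As $G$ is unimodular, $\|Z^*\|_2=\|Z\|_2$.
Left and right multiplication by bounded left-invariant operators define two commuting $*$-representations on the space $L^2(G)$ of kernels.
We identify functions with multiplication operators, and write $\|\cdot\|_{S^q}$ for the Schatten (quasi-)norms.
Computing with integral kernels gives
\begin{align}
\langle aZ,a'Z'\rangle_{HS}&=\langle a,a'\rangle_{L^2}\,\langle Z,Z'\rangle_2,\label{eq_tensor}\\
\|[a,Z]\|_{HS}^2&=\int_G|\kappa_Z(h)|^2\,\|a(\cdot\,h)-a\|_{L^2}^2\,dh.\label{eq_comm}
\end{align}

We use two classical results.
By Hulanicki's theorem \cite{Hul}, $\theta(L)$ has a Schwartz kernel when $\theta$ is a Schwartz function.
Hence $A\theta(L)$ is bounded for every $A$ in the enveloping algebra $U(\fg)$.
By finite propagation speed \cite{Mel}, if an even Schwartz function $F$ has its Fourier transform supported in $[-\rho,\rho]$, then the kernel of $F(\sqrt L)$ is supported in $\{|h|\le\rho\}$.

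The next statement is a form of Christ's Plancherel formula \cite{Chr}.

\begin{lemma}\label{lem_hom}
Let $\by$ be a finite family of self-adjoint operators which commute with each other, with $L$, with left translations and with dilations.
Set $\sigma_\by(A):=\frac Q2\|1_A(\by)P\|_2^2$.
Then $\sigma_\by$ is a finite measure, and for every bounded Borel function $b$,
$$
\|b(\by,L)\|_2^2=\iint|b(y,E)|^2\,d\sigma_\by(y)\,E^{Q/2-1}dE.
$$
\end{lemma}

\begin{proof}
The set function $B\mapsto\|1_B(\by,L)\|_2^2$ is a measure.
It is finite on $\{E\le1\}$ because $\|e^{-L}\|_2<\infty$.
Conjugation by dilations shows that its value on $A\times[0,E]$ is $E^{Q/2}$ times its value on $A\times[0,1]$.
\end{proof}

In particular, with $c_0:=Q\|P\|_2^2$ and by \eqref{eq_tensor},
\begin{equation}\label{eq_Planch}
\|F(\sqrt L)\|_2^2=c_0\int_0^\infty|F|^2\lambda^{Q-1}d\lambda,\qquad
\|aF(\sqrt L)a'\|_{S^1}\le c_0\|a\|_{L^2}\|a'\|_{L^2}\int_0^\infty|F|\lambda^{Q-1}d\lambda.
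\end{equation}

\subsection{Domains}
\begin{setting}\label{set_dom}
The set $\Omega\subset G$ is non-empty, open and bounded, and
$$
|\{x:\ d(x,\partial\Omega)\le\rho\}|\le C\rho\qquad\text{for }0<\rho\le1.
$$
For $R\ge2$, we set $\Omega_R:=R\cdot\Omega$, $\chi:=1_{\Omega_R}$, $\chi^c:=1-\chi$ and $T_R:=\chi P\chi$.
\end{setting}

Bounded Lipschitz domains are of this type, since the Euclidean distance is locally bounded by a multiple of $d$.
Let $N_\rho$ be the closed $\rho$-neighbourhood of $\partial\Omega_R$.
A geodesic from $\Omega_R$ to its complement meets $\partial\Omega_R$.
By scaling, we therefore have for each $K\geq1$
\begin{equation}\label{eq_N}
|N_\rho|\le C_K\,\rho R^{Q-1}\quad(\rho\le KR),\qquad
\|\chi(\cdot\,h)-\chi\|_{L^2}^2\le C|h|R^{Q-1}\quad(h\in G).
\end{equation}
Hence the distribution $X_v1_\Omega$ is a finite measure, whose total variation $\Per_v(\Omega)$ is at most $C|v|$.

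For $v\ne0$, consider the subgroup $G_v:=\exp(v^\perp\oplus[\fg,\fg])$, with $v^\perp\subset\fg_1$.
In the coordinates $x=y\exp(tv)$, $y\in G_v$, we have $X_v=\partial_t$, and $dx=dy\,dt$ for a Haar measure $dy$.
By the slicing theorem for $BV$ functions \cite[Theorem 3.103]{AFP}, for almost every $y$ the set $S_{v,y}:=\{t:\ y\exp(tv)\in\Omega\}$ agrees almost everywhere with a finite union of separated intervals, with $n_v(y)$ endpoints in all, and
\begin{equation}\label{eq_slice}
\Per_v(\Omega)=\int_{G_v}n_v(y)\,dy.
\end{equation}
These endpoints correspond to points of $\partial\Omega$. Moreover, $\Per_v(\Omega)>0$ for $v\neq0$.

\section{The asymptotic velocity}\label{sec_vel}

The Riesz transforms $V_j:=D_jL^{-1/2}$ satisfy $\sum_j\|V_jf\|^2=\|f\|^2$.
For $Y$ bounded and $\eps>0$, we set
$$
\cA_\eps Y:=\eps\int_0^\infty e^{-\eps t}\,e^{itL}Ye^{-itL}\,dt,
\qquad\text{so that}\qquad i[L,\cA_\eps Y]=\eps(\cA_\eps Y-Y).
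$$

\begin{proposition}\label{prop_v}
As $\eps\downarrow0$, $\cA_\eps V_j$ converges strongly to an operator $\bv_j$.
The $\bv_j$ are self-adjoint and $\sum_j\bv_j^2\le1$.
They commute with each other, with $L$, with left translations and with dilations.

If $b$ is bounded and $\|b(L)\|_2<\infty$, then $\|(\cA_\eps V_j-\bv_j)b(L)\|_2$ decreases to $0$.
Moreover, $\bv_jb(L)$ is the orthogonal projection of $V_jb(L)$ on the kernels fixed by $Z\mapsto e^{itL}Ze^{-itL}$, $t\in\bR$.
\end{proposition}

\begin{proof}
The maps $Z\mapsto e^{itL}Ze^{-itL}$ form a strongly continuous unitary group on kernels.
In its spectral representation, $\cA_\eps$ is multiplication by $\eps/(\eps-i\omega)$.
For $\omega\neq0$, the modulus of this function decreases to $0$ with $\eps$.
Hence $(\cA_\eps V_j)b(L)=\cA_\eps(V_jb(L))$ converges monotonically in $\|\cdot\|_2$ to the stated projection.
Since $\|Zf\|_{L^2}\le\|Z\|_2\|f\|_{L^1}$ and $\|\cA_\eps V_j\|\le1$, strong convergence follows.
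The Ces\`aro means converge to the same limit for the same reason.
The limit is left-invariant and commutes with $e^{itL}$.
It is dilation invariant because conjugation by a dilation only rescales $\eps$.
By convexity, $\sum_j\|\bv_jf\|^2\le\|f\|^2$.

Let $\cD$ be the span of the functions $\theta(L)f$ with $\theta\in C_c^\infty(0,\infty)$ and $f$ Schwartz.
It is a dense space of Schwartz functions, stable under $e^{itL}$ and under the powers of $L$.
For $f\in\cD$,
$$
\frac1t\,e^{itL}x_je^{-itL}f=\frac1t\,x_jf+\frac2t\int_0^te^{it'L}D_je^{-it'L}f\,dt'\ \longrightarrow\ 2\,\bv_jL^{1/2}f\qquad(t\to\infty).
$$
As $x_j$ is real, $\bv_jL^{1/2}$ is symmetric on $\cD$, so $\bv_j$ is self-adjoint.
As $x_j$ and $x_k$ commute, we also obtain $\langle\bv_jf,\bv_kf'\rangle=\langle\bv_kf,\bv_jf'\rangle$ on $\cD$.
\end{proof}

\begin{definition}\label{def_J}
We call $\bv=(\bv_1,\dots,\bv_m)$ the \emph{asymptotic velocity}.
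The measure $\sigma:=\sigma_\bv$ of Lemma \ref{lem_hom} is carried by the closed unit ball $\bB$ of $\fg_1$. We set
$$
J(\Omega):=\int_\bB\Per_v(\Omega)\,d\sigma(v).
$$
\end{definition}

\begin{ex}\label{ex_Rd}
On $\bR^d$, we have $\bv=D/|D|$, and $\sigma$ is $\frac12(2\pi)^{-d}$ times the surface measure of the unit sphere.
For $d=1$ and $\Omega=(0,1)$, this gives $J(\Omega)=1/\pi$.
\end{ex}

Thanks to homogeneity, the convergence in Proposition \ref{prop_v} persists in thin spectral windows.

\begin{lemma}\label{lem_window}
Let $M>0$ and $I_r:=[1-2M/r,1+2M/r]$. Then
$$
\lim_{\eps\to0}\ \limsup_{r\to\infty}\ r\,\|(\cA_\eps V_j-\bv_j)1_{I_r}(L)\|_2^2=0.
$$
\end{lemma}

\begin{proof}
The quantity $\mu(\eps,I):=\|(\cA_\eps V_j-\bv_j)1_I(L)\|_2^2$ is additive in $I$ and non-decreasing in $\eps$.
By dilation, $\mu(\rho\eps,\rho I)=\rho^{Q/2}\mu(\eps,I)$.
Hence $\mu(\eps,I_r)\le\mu(2\eps,\rho I_r)$ for $\rho\in[1,2]$.
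For large $r$, we can choose at least $r/C_M$ such numbers $\rho$ so that the intervals $\rho I_r\subset[0,4]$ are disjoint.
Thus $r\mu(\eps,I_r)\le C_M\,\mu(2\eps,[0,4])$, which tends to $0$ with $\eps$.
\end{proof}

\section{Functional calculus near the Fermi level}\label{sec_FC}

\subsection{Symbols and quantization}
\begin{setting}\label{set_FC}
We fix $M>0$ and sequences $r=r_n\to\infty$ and $R=R_n$ with $R/r\to\infty$. We omit the index $n$ and set
$$
H:=\frac r2(L-1),\qquad\Pi:=1_{[-M,M]}(H),\qquad\Lambda:=(rR^{Q-1})^{1/2}.
$$
For sequences of operators, $A\simeq A'$ means $\|A-A'\|_{HS}=o(R^{(Q-1)/2})$.
\end{setting}

A \emph{symbol} is a Borel function $\xi(x,v,u)$ on $G\times\bB\times[-M,M]$ such that
$$
\|\xi\|_*:=\sup_{v,u}\|\xi(\cdot,v,u)\|_{L^2(G)}<\infty.
$$
Let $Y$ be left-invariant with $Y\Pi$ bounded.
For $\xi=a(x)b(v,u)$, with $b$ extended by zero, we set $\Op_Y\xi:=aYb(\bv,H)$.
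By \eqref{eq_tensor}, this extends linearly to all symbols, and
$$
\|\Op_Y\xi\|_{HS}^2=\int\|\xi(\cdot,v,u)\|_{L^2}^2\,d\mathfrak m_Y(v,u),\qquad\mathfrak m_Y(B):=\|Y1_B(\bv,H)\|_2^2.
$$
We write $\Op$ when $Y$ is the identity. Lemma \ref{lem_hom} gives
\begin{gather}
\|\Op_Y\xi\|_{HS}\le\|Y\Pi\|_2\|\xi\|_*\le Cr^{-1/2}\|Y\Pi\|\,\|\xi\|_*,\label{eq_Opbd}\\
\langle\Op\xi,\Op\xi'\rangle_{HS}=\frac2r\iint\langle\xi,\xi'\rangle_{L^2(G)}\Big(1+\frac{2u}r\Big)^{Q/2-1}d\sigma(v)\,du.\label{eq_Opip}
\end{gather}
By definition, $\Op_{YH}\xi=\Op_Y(u\xi)$ and $\Op_{Y\bv_j}\xi=\Op_Y(v_j\xi)$.
Suppose that $\xi$ is smooth in $x$, that its derivatives are symbols, and that $D_kY\Pi$ and $LY\Pi$ are bounded.
Then the Leibniz rule yields
\begin{equation}\label{eq_Leib}
H\Op_Y\xi=\Op_Y(u\xi)+\frac r2\Op_{[L,Y]}\xi+r\sum_k\Op_{D_kY}(D_k\xi)+\frac r2\Op_Y(L\xi).
\end{equation}

The model for $H$ acts on symbols separately for each $(v,u)$. It is
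$$
H^0:=u-irX_v,\qquad\text{so that}\qquad(e^{itH^0}\xi)(x,v,u)=e^{itu}\,\xi(x\exp(trv),v,u).
$$

\begin{definition}
For a sequence of symbols, we set $[\xi]:=\limsup_n\Lambda^{-1}\|\xi\|_*$.
The sequence is \emph{regular} when it is uniformly bounded, $[\xi]<\infty$, and
$$
\lim_{\delta\to0}\ \limsup_n\ \Lambda^{-1}\sup_{|h|\le\delta r}\|\xi(\cdot\,h)-\xi\|_*=0.
$$
We denote by $\cE$ the closure of the regular sequences for the seminorm $[\,\cdot\,]$.
\end{definition}

\subsection{Statement and proof}
\begin{theorem}\label{thm_FC}
Let $\xi\in\cE$ and let $F$ be a bounded continuous function on $\bR$.
Then $\chi\xi$ and $F(H^0)\xi$ belong to $\cE$, and
$$
\chi\Op\xi=\Op(\chi\xi),\qquad F(H)\Op\xi\simeq\Op(F(H^0)\xi).
$$
\end{theorem}

\begin{proof}
By \eqref{eq_Opbd}, we may assume that $\xi$ is regular.
Then $\chi\xi$ is regular by \eqref{eq_N}, and the first identity is clear.
The sequence $e^{itH^0}\xi$ is also regular, uniformly for bounded $t$.
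Indeed, by scaling, conjugation by $\exp(trv)$ maps $\{|h|\le\delta r\}$ into $\{|h|\le\delta'r\}$, where $\delta'\to0$ with $\delta$.

\emph{Step 1: $F(u)=e^{itu}$.}
We may replace $\xi$ by $\int\xi(x(\delta r\cdot h))\varrho(h)\,dh$, with $\varrho\in C_c^\infty(G)$ of integral one, as the error in $[\,\cdot\,]$ tends to $0$ with $\delta$.
We may thus assume that
\begin{equation}\label{eq_smooth}
\|X_{j_1}\cdots X_{j_l}\xi\|_*\le C_l\,r^{-l}\Lambda\qquad\text{for all }l\geq0.
\end{equation}
The symbols $\xi_t:=e^{itH^0}\xi$ also satisfy \eqref{eq_smooth}, uniformly for bounded $t$.
This is because $\mathrm{Ad}_{\exp(-trv)}X_j$ is the finite sum $\sum_l(-tr)^l\,\mathrm{ad}_v^lX_j/l!$.

Fix $\theta\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$, and fix $\eps>0$. We set
$$
A_j:=\cA_\eps(D_j\theta(L)),\qquad\Op^\sharp\xi:=\Op\xi+\frac{2i}\eps\sum_j\Op_{A_j}(D_j\xi).
$$
The operators $A_j$, $LA_j$ and $D_kA_j$ are bounded by Hulanicki's theorem.
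By \eqref{eq_Opbd} and \eqref{eq_smooth}, $\Op^\sharp\xi_t\simeq\Op\xi_t$.
Formula \eqref{eq_Leib} gives
\begin{align*}
H\Op\xi_t-\Op(H^0\xi_t)&=r\sum_j\Op_{D_j-\bv_j}(D_j\xi_t)+\dots,\\
H\Op_{A_j}(D_j\xi_t)-\Op_{A_j}(D_jH^0\xi_t)&=\frac r2\Op_{[L,A_j]}(D_j\xi_t)+\dots
\end{align*}
Here the dots stand for finitely many terms $r\Op_Y(\xi')$, where $Y$ is bounded and $\xi'$ is a horizontal derivative of $\xi_t$ of order two or three.
Their Hilbert--Schmidt norms are $O(r^{-1}R^{(Q-1)/2})$.
Since $i[L,A_j]=\eps(A_j-D_j\theta(L))$, we obtain
$$
H\Op^\sharp\xi_t-\Op^\sharp(H^0\xi_t)=r\sum_j\Op_{A_j-\bv_j}(D_j\xi_t)+O_\eps(r^{-1}R^{(Q-1)/2}).
$$
Now $A_j\Pi=(\cA_\eps V_j)L^{1/2}\Pi$ and $\|(L^{1/2}-1)\Pi\|=O(1/r)$.
Duhamel's formula and \eqref{eq_Opbd} therefore imply
$$
\limsup_n\frac{\|e^{itH}\Op\xi-\Op\xi_t\|_{HS}}{R^{(Q-1)/2}}\le C_t\sum_j\limsup_n r^{1/2}\|(\cA_\eps V_j-\bv_j)\Pi\|_2,
$$
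with $C_t$ independent of $\eps$. We let $\eps\to0$ and apply Lemma \ref{lem_window}.

\emph{Step 2: $F$ vanishes at infinity.}
If $F(u)=\int g(t)e^{itu}dt$ with $g\in C_c(\bR)$, then $F(H^0)\xi$ is regular.
The claim follows from Step 1 by dominated convergence.
These functions $F$ are uniformly dense in $C_0(\bR)$.

\emph{Step 3: the general case.}
Take $\zeta$ of the form used in Step 2 with $\zeta(0)=1$, and set $\zeta_\delta(u):=\zeta(\delta u)$.
By regularity, $[\xi-\zeta_\delta(H^0)\xi]\to0$ as $\delta\to0$.
So $F(H^0)\xi$ is the limit of $(F\zeta_\delta)(H^0)\xi$, and it belongs to $\cE$.
Step 2, applied to $\zeta_\delta$ and to $F\zeta_\delta$, gives
$$
F(H)\Op(\zeta_\delta(H^0)\xi)\simeq(F\zeta_\delta)(H)\Op\xi\simeq\Op(F(H^0)\zeta_\delta(H^0)\xi).
$$
We conclude by letting $\delta\to0$.
\end{proof}

\section{The Widom formula}\label{sec_Widom}

\subsection{The main result}
A continuous function $f$ on $[0,1]$ is a \emph{test function} when $|f(t)-tf(1)|\le C(t(1-t))^\gamma$ for some $\gamma>0$. We then set
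$$
I(f):=\int_0^1\frac{f(t)-tf(1)}{t(1-t)}\,dt.
$$
The functions $h_\alpha$ are test functions, with $I(h_\alpha)=\pi^2(1+\alpha)/(6\alpha)$ \cite{LSS14}.

\begin{theorem}\label{thm_Widom}
Let $G$ be any stratified Lie group and let $\Omega$ be as in Setting \ref{set_dom}.
For every test function $f$, the operator $f(T_R)$ is trace-class and, as $R\to\infty$,
$$
\tr f(T_R)=f(1)\,\|P\|_2^2\,|\Omega|\,R^Q+\frac1\pi\,I(f)\,J(\Omega)\,R^{Q-1}\log R+o(R^{Q-1}\log R).
$$
\end{theorem}

By Example \ref{ex_Rd}, this is Widom's formula when $G=\bR^d$.
The proof uses the known case $G=\bR$, $\Omega=(0,1)$, $f$ a polynomial \cite{LW}, in order to identify a universal constant.

\begin{remark}
Let $0<t_0<1$. By squeezing $1_{(t_0,1]}$ between test functions, we see that the number of eigenvalues of $T_R$ above $t_0$ has the same expansion, with $f(1)=1$ and $I(f)=\log\frac{1-t_0}{t_0}$.
\end{remark}

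\subsection{Smoothing the projection}
We fix an even Schwartz function $\eta\ge0$ of integral one whose Fourier transform is supported in $[-1,1]$.
We set $\phi(u):=\int_u^\infty\eta$ and $\psi(u):=u\phi'(u)$. For $r\ge1$, let
$$
P_r:=\phi(r(\sqrt L-1))-\phi(r(\sqrt L+1)),\qquad
\Psi_r:=r\partial_rP_r=\psi(r(\sqrt L-1))-\psi(r(\sqrt L+1)).
$$
The function of $\sqrt L$ defining $P_r$ is the convolution of $1_{[-1,1]}$ with $r\eta(r\,\cdot)$.
Hence $0\le P_r\le1$, and $\kappa_{P_r}$ is smooth and supported in $\{|h|\le r\}$.

We say that $F(\sqrt L)$ is \emph{concentrated at scale $r$} when $|F(\lambda)|\le C_n(1+r|\lambda-1|)^{-n}$ for all $n$ and all $\lambda\ge0$, with constants independent of $r$.
This holds for $\Psi_r$ and for $P-P_r$.
With $2^l\le R<2^{l+1}$, we decompose
\begin{equation}\label{eq_dyadic}
P=\sum_{j=0}^{l+1}Z_j,\qquad Z_0:=P_1,\quad Z_j:=P_{2^j}-P_{2^{j-1}}\ \ (1\le j\le l),\quad Z_{l+1}:=P-P_{2^l}.
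\end{equation}
Each $Z_j$ is concentrated at scale $2^j$, and $\|Z_j\|\le1$.

\begin{proposition}\label{prop_Schatten}
For all $q,\gamma>0$, we have
$$
\|\chi Z_j\chi^c\|_{S^q}^q\le C_qR^{Q-1},\qquad\tr\,(T_R-T_R^2)^\gamma\le C_\gamma R^{Q-1}\log R.
$$
\end{proposition}

\begin{proof}
Singular values are at most one, so it suffices to treat $q=2/n$ and $\gamma=1/n$ with $n\ge2$.
Let $\omega:=\eta*(1+|\cdot|)^{-Q-1}$, which is comparable to $(1+|\cdot|)^{-Q-1}$.
With $r=2^j$, we set
$$
K:=\omega(r(\sqrt L-1))+\omega(r(\sqrt L+1)).
$$
Then $\|K\|_2^2\le C/r$ by \eqref{eq_Planch}, and $Z_j=K^nY$ with $\|Y\|\le C_n$.
Moreover, $\kappa_K$ is supported in $\{|h|\le r\}$, since $K$ is an integral of the operators $\cos(t\sqrt L)$, $|t|\le r$.

Let $E:=N_r$ if $j\le l$, and $E:=\Omega_R$ if $j=l+1$. In both cases $\chi Z_j\chi^c=\chi1_EZ_j\chi^c$.
For $0\le i\le n$, the $ir$-neighbourhood $E_i$ of $E$ has measure at most $C_nrR^{Q-1}$. We have
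$$
1_EK^n=(1_{E_0}K)(1_{E_1}K)\cdots(1_{E_{n-1}}K),\qquad\|1_{E_i}K\|_{HS}^2\le C_nR^{Q-1}.
$$
H\"older's inequality for Schatten classes gives the first bound.
Finally, $T_R-T_R^2=(\chi P\chi^c)(\chi P\chi^c)^*$, and $\|\cdot\|_{S^q}^q$ is subadditive for $q\le1$.
Summing over $j$ gives the second bound.
\end{proof}

\subsection{The contribution of one scale}
We fix an integer $k\ge2$ and set
$$
\Delta(r,R):=\tr\big((\chi P_r\chi)^k-\chi P_r^k\chi\big),\qquad\Theta(r,R):=r\partial_r\Delta(r,R).
$$
The differentiation in trace norm is justified by \eqref{eq_Planch}.
We have $\Delta=\tr(WP_r\chi)$ and $\Theta=k\tr(W\Psi_r\chi)$, where
\begin{equation}\label{eq_W}
W:=\chi(P_r\chi)^{k-1}-\chi P_r^{k-1}=-\sum_{i=0}^{k-2}(\chi P_r)^i\,\chi P_r\chi^c\,P_r^{k-2-i}.
\end{equation}
Let $a(x):=\min\big(1,(k+1-d(x,\partial\Omega_R)/r)_+\big)$, which equals $1$ on $N_{kr}$.
Each term of the last sum contains the factor $\chi P_r\chi^c$.
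By finite propagation, $W=aWa$. Also $W=\chi W$ and $\|W\|\le2$. Consequently,
\begin{equation}\label{eq_Theta}
\Delta=\tr(WaP_ra),\qquad\Theta=k\tr(Wa\Psi_ra).
\end{equation}
By \eqref{eq_Planch} and \eqref{eq_N},
\begin{equation}\label{eq_apriori}
|\Delta(1,R)|\le CR^{Q-1},\qquad|\Theta(r,R)|\le CR^{Q-1}\quad(1\le r\le R).
\end{equation}

\begin{proposition}\label{prop_scale}
There is a constant $c_k$, independent of $G$ and $\Omega$, such that
$$
R^{1-Q}\,\Theta(r,R)\longrightarrow c_k\,J(\Omega)\qquad\text{as }r\to\infty\text{ and }R/r\to\infty.
$$
\end{proposition}

\begin{proof}
We work along sequences as in Setting \ref{set_FC}.

\emph{Step 1: reduction to the model.}
Since $\phi$ is continuous with limits at $\pm\infty$, we have $\|P_r-\phi(H)\|\to0$.
Let $\psi_M:=\psi1_{[-M,M]}$. By \eqref{eq_Planch},
$$
\limsup_nR^{1-Q}\|a(\Psi_r-\psi_M(H))a\|_{S^1}\le C\int_{|u|>M}|\psi|.
$$
Let $W'$ and $W^0_{v,u}$ be defined as $W$, with $P_r$ replaced by $\phi(H)$ and by $\phi(u-irX_v)$ respectively.
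The symbols $a(x)\psi_M(u)$ and $a(x)$ are regular, because $a$ is $r^{-1}$-Lipschitz and supported in $N_{(k+1)r}$.
Repeated use of Theorem \ref{thm_FC}, followed by \eqref{eq_Opip}, gives
\begin{align*}
\tr(W'a\psi_M(H)a)&=\langle W'\Op(a\psi_M),\Op a\rangle_{HS}\\
&=\frac2r\iint\psi_M(u)\,\langle W^0_{v,u}a,a\rangle_{L^2}\,du\,d\sigma(v)+o(R^{Q-1}).
\end{align*}
We let $n\to\infty$ and then $M\to\infty$ in \eqref{eq_Theta}, and obtain
\begin{equation}\label{eq_model}
\Theta=\frac{2k}r\iint\psi(u)\,\langle W^0_{v,u}a,a\rangle_{L^2}\,du\,d\sigma(v)+o(R^{Q-1}).
\end{equation}

\emph{Step 2: the problem on a line.}
Let $S\subset\bR$ be a finite union of separated bounded intervals, with $n(S)$ endpoints.
Let $U$ be the $k$-neighbourhood of these endpoints. With $D=-i\partial_t$, we set
$$
W_S:=1_S(\phi(D)1_S)^{k-1}-1_S\phi(D)^{k-1},\qquad
w(S):=\int_\bR\psi(u)\,\langle W_S\,e^{iut}1_U,e^{iut}1_U\rangle\,du.
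$$
Clearly $|w(S)|\le Cn(S)$.
The convolution kernel of $\phi(D)$ is supported in $[-1,1]$, because $\phi'=-\eta$.
So $W_S=1_UW_S1_U$, as in \eqref{eq_W}.
If the endpoints are more than $4k$ apart, then $W_S$ is a direct sum of one operator for each endpoint.
Each summand is a translate of the corresponding operator for one of the two half-lines.
There are as many left endpoints as right endpoints, so in this case $w(S)=c'_k\,n(S)$, with $c_k'$ depending only on $k$ and $\eta$.

\emph{Step 3: integration over the lines.}
We have $W^0_{0,u}=0$.
For $v\ne0$, we use the coordinates $x=(R\cdot y)\exp(trv)$, $y\in G_v$.
Then $dx=rR^{Q-1}dy\,dt$ and $\phi(u-irX_v)=e^{-iut}\phi(D)e^{iut}$.
On the line through $R\cdot y$, the function $\chi$ is the indicator of $\frac RrS_{v,y}$.
Since $|v|\le1$, we have $a=1$ on the corresponding set $U$. Hence \eqref{eq_model} reads
$$
R^{1-Q}\Theta=2k\int_{\bB\setminus\{0\}}\int_{G_v}w\Big(\frac RrS_{v,y}\Big)\,dy\,d\sigma(v)+o(1).
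$$
The integrand is bounded by $Cn_v(y)$, and it equals $c'_kn_v(y)$ once $R/r$ is large enough.
We conclude by dominated convergence and \eqref{eq_slice}, with $c_k=2kc'_k$.
\end{proof}

\subsection{Proof of the main result}
By \eqref{eq_tensor}, $\tr T_R=\|P\|_2^2|\Omega|R^Q$.
By \eqref{eq_Planch}, the operators $\chi(P-P_R)\chi$ and $\chi(P-P_R^k)\chi$ have trace norm $O(R^{Q-1})$.
Together with \eqref{eq_apriori} and Proposition \ref{prop_scale}, this yields
$$
\tr(T_R^k-T_R)=\int_1^R\Theta(r,R)\,\frac{dr}r+O(R^{Q-1})=\big(c_kJ(\Omega)+o(1)\big)R^{Q-1}\log R.
$$
This applies in particular to $G=\bR$ and $\Omega=(0,1)$, where $J(\Omega)=1/\pi$.
In that case, Landau and Widom \cite{LW} proved that the left-hand side is $(\pi^{-2}I(t^k)+o(1))\log R$.
Hence $c_k=I(t^k)/\pi$, and the theorem holds for polynomials vanishing at $0$.

For a general test function, we may assume $f(1)=0$ and $\gamma\le1$.
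The function $f(t)(t(1-t))^{-\gamma/2}$ lies in $C_0(0,1)$, and the polynomial multiples of $(t(1-t))^{1-\gamma/2}$ are dense in that space.
So for each $\delta>0$ there is a polynomial $p$ with
\begin{equation}\label{eq_approx}
|f(t)-p(t)|\le\delta\,(t(1-t))^{\gamma/2},\qquad0\le t\le1.
\end{equation}
Then $|I(f)-I(p)|\le C\delta$.
By Proposition \ref{prop_Schatten}, $\|f(T_R)-p(T_R)\|_{S^1}\le C\delta R^{Q-1}\log R$.
Letting $\delta\to0$ completes the proof of Theorem \ref{thm_Widom}. \qed

\section{Area laws}\label{sec_area}

\subsection{Results}
Let $\nu_j\in\fg^*$ vanish on $[\fg,\fg]$ and satisfy $\nu_j(X_k)=\delta_{jk}$.
We denote by $\partial_j$ the derivative on $\fg^*$ in the direction $\nu_j$.
It commutes with the coadjoint action, which fixes $\nu_j$.

\begin{definition}
The group $G$ is \emph{ballistic} when $\partial_jc\ne0$ for some $j$ and some $\mathrm{Ad}^*$-invariant polynomial $c$ on $\fg^*$.
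\end{definition}

\begin{theorem}\label{thm_area}
Let $\Omega$ be as in Setting \ref{set_dom}.
\begin{enumerate}
\item If $G$ is ballistic, then $J(\Omega)>0$.
\item If $G$ is not ballistic, then $J(\Omega)=0$. Moreover, for every test function $f$, the quantity
$$
R^{1-Q}\big(\tr f(T_R)-f(1)\|P\|_2^2|\Omega|R^Q\big)
$$
is bounded. It has a limit as $R\to\infty$ if $\Omega$ is a domain of class $C^1$.
Its lower limit is positive if $f(1)=0$ and $f(t)\ge\delta\,t(1-t)$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

We will use Rosenlicht's theorem in the following form \cite[\S2.3 and Theorem 3.3]{PV}.
When a unipotent algebraic group acts on an affine space, the transcendence degree of the algebra of invariant polynomials is the minimal codimension of an orbit.
It follows that, for generic $\lambda\in\fg^*$, the differentials of the invariant polynomials span the stabiliser $\fg_\lambda$.
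Thus $G$ fails to be ballistic exactly when $\fg_\lambda\subset[\fg,\fg]$ for generic $\lambda$.

\begin{ex}
\begin{enumerate}
\item A group of step two is ballistic if and only if all the forms $\mu([\cdot,\cdot])$, $\mu\in\fg_2^*$, are degenerate on $\fg_1$.
The Heisenberg groups and the groups of Heisenberg type are therefore not ballistic.
The free group of step two is ballistic exactly when $m$ is odd.
\item The Engel group, with $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$, has the invariant $2X_2X_4-X_3^2$. It is ballistic.
\item For the unitriangular $n\times n$ matrices, the invariants are generated by the upper right minors of size at most $n/2$ \cite{Dix}.
This group is ballistic exactly when $n$ is even.
\end{enumerate}
\end{ex}

The symmetrisation map $\Sym$, from polynomials on $\fg^*$ to $U(\fg)$, is a graded $\mathrm{ad}$-equivariant linear bijection.
It satisfies $[\Sym c,x_j]=\Sym(\partial_jc)$, as one checks on the powers of elements of $\fg$.

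\subsection{Proof of Theorem \ref{thm_area} (1)}
After differentiating an invariant polynomial, we may assume that $\partial_jc\ne0$ and $\partial_j^2c=0$.
The element $z:=\Sym(\partial_jc)$ is central and non-zero.
It commutes with $x_j$, and so does its formal adjoint $z^*$.
Thus $B:=z^*\Sym c$ is central and $[B,x_j]=z^*z$. By Duhamel's formula,
$$
[Be^{-L},x_j]=z^*ze^{-L}+2i\int_0^1Be^{-tL}D_je^{-(1-t)L}\,dt.
$$
The convolution kernel of the left-hand side is $-x_j\kappa_{Be^{-L}}$, which vanishes at the identity $e$.
For operators with Schwartz kernels, $\kappa_{YZ}(e)=\kappa_{ZY}(e)=\langle Y,Z^*\rangle_2$.
Evaluating at $e$ therefore gives
$$
\|ze^{-L/2}\|_2^2=-2i\,\langle D_je^{-L/2},B^*e^{-L/2}\rangle_2=-2i\,\langle\bv_jL^{1/2}e^{-L/2},B^*e^{-L/2}\rangle_2.
$$
The last equality follows from Proposition \ref{prop_v}, since $B^*e^{-L/2}$ commutes with $L$.
The left-hand side is positive, because $z\ne0$ and the range of $e^{-L/2}$ contains $\cD$.
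Hence $\bv_j\ne0$, and $\sigma$ is not concentrated at the origin.
As $\Per_v(\Omega)>0$ for $v\neq0$, we have $J(\Omega)>0$. \qed

\subsection{Decay of the projection}
\begin{proposition}\label{prop_decay}
If $G$ is not ballistic, then there are $C>0$ and $\vartheta\in(0,1)$ such that
$$
\int_{|h|>\rho}|\kappa_P(h)|^2dh\le C\rho^{-1-\vartheta}\qquad\text{for all }\rho>0.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: a multiple of $D_j$ is a commutator with $L$.}
Let $G$ act on $\fg^*\times\bR$ by $g(\lambda,t)=(\mathrm{Ad}^*_g\lambda,t+x_j(g))$.
For generic $\lambda$, the stabiliser is $\fg_\lambda\cap\ker\nu_j=\fg_\lambda$.
So the generic orbits have larger codimension than those in $\fg^*$, and by Rosenlicht's theorem some invariant polynomial depends on $t$.
Differentiating it in $t$, we find an invariant of the form $tc(\lambda)+c'(\lambda)$, where $c\ne0$ is invariant.
After a possible change of sign of $c'$, invariance reads $\mathrm{ad}_Yc'=\nu_j(Y)c$ for all $Y\in\fg$.

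We now take homogeneous components, apply $\Sym$, and multiply by central elements to obtain the same right-hand side for all $j$.
This gives a homogeneous central element $z\neq0$ and elements $B_j\in U(\fg)$ with $[X_k,B_j]=\delta_{jk}z$. Therefore
\begin{equation}\label{eq_cobd}
i[L,B_j]=2D_jz.
\end{equation}

\emph{Step 2: the element $z$ is rarely small.}
In the irreducible representation attached to $\lambda\in\fg^*$, $z$ acts as a scalar $p(\lambda)$, where $p$ is a non-zero polynomial.
So $z$ defines a normal operator, whose spectral projections commute with all left-invariant operators.
Kirillov's character and Plancherel formulae \cite[Chapter 4]{CG} give
$$
\|1_{\{|z|\le\delta\}}e^{-L/2}\|_2^2=\int_{\{|p(\lambda)|\le\delta\}}\widehat\kappa(\lambda)\,d\lambda,
$$
where $\widehat\kappa$ is the Euclidean Fourier transform of the kernel of $e^{-L}$.
As $\widehat\kappa$ is a Schwartz function, the standard sublevel set estimate for polynomials bounds this by $C\delta^{8\vartheta}$, for some $\vartheta\in(0,\frac18]$.

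Let $d_0$ be the homogeneous degree of $z$. We apply Lemma \ref{lem_hom} to $\by:=|z|L^{-d_0/2}$.
On the range of $P$ we have $|z|\le\by$, so $\sigma_\by([0,\delta])\le C\delta^{8\vartheta}$.
Hence, for every interval $I\subset[\frac12,2]$,
\begin{equation}\label{eq_small}
\|1_{\{|z|\le\delta\}}1_I(L)\|_2^2\le C\delta^{8\vartheta}|I|.
\end{equation}

\emph{Step 3: an operator which almost commutes with $L$.}
We may assume that $\rho$ is large. We set
$$
\ell:=\rho^{\vartheta-1},\qquad\Pi:=1_{[1-2\ell,1+2\ell]}(L),\qquad Y:=1_{\{|z|>\rho^{-1/2}\}}\Pi,\qquad S_j:=B_jz^{-1}Y.
$$
By Hulanicki's theorem, $\|S_j\|_2+\|D_kS_j\|_2\le C\rho^{1/2}\ell^{1/2}$.
By dilating a fixed function, we obtain a real $a\in C_c^\infty(G)$ supported in $\{|x|\le\rho/2\}$, with $\|a\|_{L^2}=1$, whose horizontal derivatives of order $i$ have norm $O(\rho^{-i})$. Let
$$
\Xi:=aY-i\sum_j(D_ja)S_j.
$$
By \eqref{eq_cobd}, the first derivatives of $a$ cancel in $[L,\Xi]$:
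$$
[L,\Xi]=(La)Y-i\sum_j(LD_ja)S_j-2i\sum_{j,k}(D_kD_ja)D_kS_j.
$$
Using \eqref{eq_tensor} and \eqref{eq_small}, we find
$$
\|[L,\Xi]\|_{HS}\le C\ell^{1/2}\rho^{-3/2},\qquad\|\Xi-a\Pi\|_{HS}\le C\ell^{1/2}\rho^{-2\vartheta}.
$$

Left and right multiplication by $L$ are commuting self-adjoint operators on the Hilbert--Schmidt class.
Hence $\|[F(L),\Xi]\|_{HS}\le\mathrm{Lip}(F)\|[L,\Xi]\|_{HS}$.
For $F$ real with $|F|\le1$ and $\mathrm{Lip}(F)\le C\rho^{1+\vartheta}$, we deduce
\begin{equation}\label{eq_Lip}
\|[F(L),a]\Pi\|_{HS}^2\le C\ell\,(\rho^{-2\vartheta}+\rho^{\vartheta-1/2})^2\le C\rho^{-1-3\vartheta}.
\end{equation}

Suppose moreover that $F$ is supported in $[1-\ell,1+\ell]$.
Choose an $\ell^{-1}$-Lipschitz function $b$ with values in $[0,1]$, equal to $1$ on this interval and supported in $[1-2\ell,1+2\ell]$. Then
$$
[F(L),a]=[F(L),a]\,b(L)+F(L)\,[b(L),a].
$$
We apply \eqref{eq_Lip} to the first term and to the adjoint of the second.
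The functions $a$ and $a(\cdot\,h)$ have disjoint supports when $|h|>\rho$. So \eqref{eq_comm} gives
\begin{equation}\label{eq_tail}
\int_{|h|>\rho}|\kappa_{F(L)}|^2\le\|[F(L),a]\|_{HS}^2\le C\rho^{-1-3\vartheta}.
\end{equation}

\emph{Step 4: conclusion.}
On $\{|h|>\rho\}$, $\kappa_P$ coincides with the kernel of $P-P_\rho=:F_0(L)$.
This operator is concentrated at scale $\rho$, and $|F_0'|\le C\rho$ on $[\frac12,2]\setminus\{1\}$.
We multiply $F_0(E)$ by a piecewise linear cut-off which vanishes at $E=1$ and for $|E-1|\ge\ell$, and equals $1$ for $\rho^{-1-\vartheta}\le|E-1|\le\ell/2$.
The product $F$ satisfies the assumptions of \eqref{eq_tail}.
By \eqref{eq_Planch}, $\|(F_0-F)(L)\|_2^2\le C\rho^{-1-\vartheta}$. The statement follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm_area} (2)}
\emph{The upper bound.}
Let $Z=F(\sqrt L)$ be one of the operators $P_r$, $P_r^i\Psi_r$ ($i$ fixed) or $Z_j$.
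In each case, $\int_0^\infty(1+\lambda)^Q|dF(\lambda)|$ is bounded independently of $r$, $j$ and $R$.
We write $Z=-\int1_{[0,\lambda]}(\sqrt L)\,dF(\lambda)$, and note that $1_{[0,\lambda]}(\sqrt L)$ has the kernel $\lambda^Q\kappa_P(\lambda\cdot h)$.
We have $Q\ge2$, since $\bR$ is ballistic.
By Minkowski's inequality, the estimate of Proposition \ref{prop_decay} therefore holds for $\kappa_Z$ as well.
By \eqref{eq_comm} and \eqref{eq_N}, for every $\rho>0$,
$$
\|[\chi,Z]\|_{HS}^2\le CR^{Q-1}\int|h|\,|\kappa_Z(h)|^2dh\le CR^{Q-1}\big(\rho\|Z\|_2^2+\rho^{-\vartheta}\big).
$$
If $Z$ is concentrated at scale $r$, then $\|Z\|_2^2\le C/r$ and we take $\rho=r^{1/2}$.
For $P_r$ we take $\rho=1$. We obtain
\begin{equation}\label{eq_gain}
\begin{gathered}
\|[\chi,P_r]\|_{HS}^2\le CR^{Q-1},\qquad\|[\chi,P_r^i\Psi_r]\|_{HS}^2\le Cr^{-\vartheta/2}R^{Q-1},\\
\|[\chi,Z_j]\|_{HS}^2\le C2^{-j\vartheta/2}R^{Q-1}.
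\end{gathered}
\end{equation}

Let $0<q\le1$.
We interpolate by H\"older's inequality between the last bound and the $S^{q/2}$ bound of Proposition \ref{prop_Schatten}.
This gives $\|\chi Z_j\chi^c\|_{S^q}^q\le C2^{-j\vartheta_q}R^{Q-1}$ for some $\vartheta_q>0$.
Summing over $j$ in \eqref{eq_dyadic}, we obtain
\begin{equation}\label{eq_strict}
\tr\,(T_R-T_R^2)^\gamma\le C_\gamma R^{Q-1}\qquad\text{for all }\gamma>0.
\end{equation}
This proves the boundedness. Comparison with Theorem \ref{thm_Widom} shows that $J(\Omega)=0$.

\emph{The lower bound.}
Let $h'\in\fg_1$ denote the first component of $h\in G$. By \eqref{eq_comm},
$$
R^{1-Q}\tr(T_R-T_R^2)=\frac12\int_G|\kappa_P(h)|^2\,\big\|R\,\big(1_\Omega(\cdot\,(R^{-1}\cdot h))-1_\Omega\big)\big\|_{L^1}\,dh.
$$
The function inside the norm converges to $X_{h'}1_\Omega$ in the sense of distributions.
By lower semicontinuity of the total variation and Fatou's lemma, the lower limit is at least $\frac12\int|\kappa_P(h)|^2\Per_{h'}(\Omega)\,dh$, which is positive.

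\emph{Existence of the limit.}
By \eqref{eq_approx} and \eqref{eq_strict}, it suffices to treat $f(t)=t^k-t$.
By \eqref{eq_W},
$$
\Theta=-k\sum_{i=0}^{k-2}\tr\big((\chi P_r)^i\,(\chi P_r\chi^c)\,(\chi^cP_r^{k-2-i}\Psi_r\chi)\big).
$$
So \eqref{eq_gain} implies $|\Theta(r,R)|\le Cr^{-\vartheta/4}R^{Q-1}$ for all $r\ge1$.
For fixed $R$, \eqref{eq_Planch} shows that $\Delta(r,R)\to\tr(T_R^k-T_R)$ as $r\to\infty$. Hence
$$
|\tr(T_R^k-T_R)-\Delta(r,R)|\le Cr^{-\vartheta/4}R^{Q-1}.
$$
It remains to show that $R^{1-Q}\Delta(r,R)$ converges for each fixed $r$.
With $h_0=h_k=e$, we have
$$
R^{1-Q}\Delta(r,R)=-\int_{G^{k-1}}\prod_{i=0}^{k-1}\kappa_{P_r}(h_{i+1}^{-1}h_i)\ R\,\big|\{x\in\Omega:\ x(R^{-1}\cdot h_i)\notin\Omega\text{ for some }i\}\big|\,dh.
$$
The product of kernels is bounded and compactly supported, and the second factor is bounded on its support by \eqref{eq_N}.
In exponential coordinates, $x(R^{-1}\cdot h)=x+R^{-1}X_{h'}(x)+O(R^{-2})$ uniformly on compact sets.
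Writing $\partial\Omega$ locally as a $C^1$ graph, as in \cite{Roc}, we see that the second factor converges to
$$
\int_{\partial\Omega}\max_i\big(X_{h_i'}(x)\cdot\mathbf n(x)\big)_+\,dS(x).
$$
Here $\mathbf n$ is the Euclidean outer normal and $dS$ the surface measure.
We conclude by dominated convergence. \qed

\end{document}
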